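\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{asump}{Assumption}
\renewcommand{\theasump}{H--\arabic{asump}}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Drift randomisation for rough Schr\"odinger equations]{An explicit drift-randomised integrator for the periodic cubic Schr\"odinger equation with rough initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyse an explicit exponential integrator for the cubic Schr\"odinger equation on $\T^d$ that evaluates the nonlinearity at one random time per step. For solutions in $H^s$ with $s>(d-1)/2$, it converges with order $\min\{(1+s)/2,1\}$ in $L^2$, and with order $1/2$ in $H^s$ itself. No frequency filter or CFL condition is needed. On the circle the order therefore exceeds $1/2$ for every $s>0$, whereas the previously known orders tend to zero with $s$. For finite-energy solutions we obtain order $1$ on $\T^2$ and order $1-\varepsilon$ on $\T^3$. The proof rests on bistability in a Spijker norm of quadratic-variation type. Lower bounds show that, among methods that sample the nonlinearity in time, the limiting order $1/2$ is optimal, and that deterministic nodes with non-negative weights give limiting order zero.
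\end{abstract}

\keywords{Nonlinear Schr\"odinger equation, low regularity, drift randomisation, bistability, Strichartz estimates}
\maketitle

\section{Introduction}

Fix a horizon $T>0$ and a real coupling constant $\mu$. Our subject is the cubic Schr\"odinger equation
\begin{equation}\label{eq:nls}
i\partial_tu+\Delta u=\mu|u|^2u,\qquad u(0)=u_0\in H^s(\T^d),
\end{equation}
on the torus $\T^d=(\mathbb R/2\pi\mathbb Z)^d$. It is a basic model in nonlinear optics, Bose--Einstein condensation and wave turbulence. Its natural data are rough: the energy controls only the $H^1$ norm, and thermal states on the circle lie below $H^{1/2}$. The flow does not smooth them out. Since the work of Bourgain \cite{Bo} the equation has been known to be well posed for such data, but computing these solutions has remained expensive.

A numerical method has two layers.
\begin{itemize}
\item One retains the Fourier modes of size at most $K$. The resulting Galerkin system has $L^2$ error of order $K^{-s}$, which is the best approximation rate in $H^s$.
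\item One discretises this system with a time step $h$. Its nonlinearity oscillates at frequencies up to order $K^2$, and its Lipschitz constant grows with $K$ when $s<d/2$. The task is to find error bounds that do not deteriorate as $K\to\infty$.
\end{itemize}

The second layer is the subject of a large literature on low-regularity integrators; see \cite{OS} for a starting point. Below $H^{d/2}$ the analysis needs Strichartz estimates. These fail for samples on a fixed time grid, and the usual remedy is to filter out frequencies above a power of $1/h$ \cite{Ig,ORS21,BWW}. Filtered splitting has order $s/2$ in $L^2$ for $s\le2$. This was proved for $s>0$ on $\T$ \cite{ORS22} and on $\T^2$ \cite{JORS}, and for $s>d/2-1$ in higher dimensions \cite{JO}. On the circle, the Fourier integrator of \cite{ORS23} improves on $s/2$ for $s>1/4$, the modified splitting of \cite{Wu} has order $4s/(4+s)$ for $s<1$, and the scheme of \cite{LW} has order one, up to a logarithm, for $s=1$. For $H^1$ solutions on $\T^2$ and $\T^3$ the best order known to us is $1/2$. On the whole space, \cite{ORS21} obtains $3/4$ and $2/3$ in these dimensions.

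To our knowledge two questions have remained open. Must the order of a time integrator on the circle tend to zero as $s\downarrow0$? Can periodic finite-energy solutions be computed with first order in two and three dimensions?

We show that the answer to the first question is no. The answer to the second is yes, with an arbitrarily small loss in three dimensions. The idea comes from the work of Biswas, Kumar, Neelima, dos Reis and Reisinger \cite{BKNRR} on interacting particle systems, which builds on \cite{BK,KW19}. There the drift is evaluated at a uniformly distributed time in each step, so that the leading local errors form a martingale. Bistability in a Spijker norm then converts this cancellation into a bound that is uniform in the number of particles. Here the drift is the nonlinearity seen along the free flow, and the number of Fourier modes replaces the number of particles. Three points are specific to our setting.
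\begin{itemize}
\item Gr\"onwall's inequality cannot be used with the Lipschitz constant of the drift, as in \cite{BKNRR,KW17}, because that constant is not uniform in $K$.
\item A conditional expectation over the random node is a time integral. The \emph{continuous} Strichartz estimates therefore apply to each step, and no filter is required.
\item Strichartz estimates concern free solutions, whereas the numerical solution changes at every step. We transfer them to paths of finite quadratic variation in mean square, and we put this variation into the Spijker norm. Martingales have such a variation at no cost. The transfer lemma adapts the use of $V^2$ spaces in \cite{HHK,HTT} and the Young-integral view of dispersive equations in \cite{CG}.
\end{itemize}

\subsection*{Organization}
Section~\ref{sec:eq} introduces the Galerkin system. Section~\ref{sec:main} contains the scheme, the convergence theorems and the lower bounds. The nonlinearity is estimated in Section~\ref{sec:mom}, and the theorems are proved in Section~\ref{sec:proof}. The appendix proves the statements of Section~\ref{sec:eq}.

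\subsection{Notations}
Lebesgue measure on $\T^d$ is normalised to have mass one, and $\|\cdot\|_r$ is the norm of $H^r$. Thus $\|\cdot\|_0$ is the $L^2$ norm. The projection onto the modes with $\max_i|k_i|\le K$ is $\Pi_K$, with $\Pi_\infty$ the identity. We write $\rho=\min\{s,1\}$.

A \emph{path} is an $H^s$-valued function on a compact interval $I$, either deterministic and continuous, or a possibly random step function with deterministic jump times. Its norm is
\begin{equation}\label{eq:norm}
\tn{y}_{r,I}^2=\E\sup_{t\in I}\|y(t)\|_r^2+\sup_{b_0<\dots<b_m}\sum_{l=1}^m\E\|y(b_l)-y(b_{l-1})\|_r^2,
\end{equation}
where the points $b_l\in I$ are deterministic. We omit $I$ when $I=[0,T]$. For a deterministic absolutely continuous path on $I=[b,b']$,
\begin{equation}\label{eq:ac}
\tn{y}_{r,I}\le\|y(b)\|_r+2\|y'\|_{L^1(I;H^r)}\le\|y(b)\|_r+2|I|^{1/2}\|y'\|_{L^2(I;H^r)}.
\end{equation}
Constants $c,C>0$ may depend on $d$, $s$, $T$ and the bound $R$ below. They never depend on $h$, $K$ or $\mu$.

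\section{The cubic Schr\"odinger equation and its Galerkin system}\label{sec:eq}

Define the real-trilinear map
\[
\cN(t;a_1,a_2,a_3)=(e^{it\Delta}a_1)\,\overline{(e^{it\Delta}a_2)}\,(e^{it\Delta}a_3)
\]
and the drift
\[
f_K(t,a)=-i\mu\,\Pi_Ke^{-it\Delta}\cN(t;a,a,a),\qquad K\in\mathbb N\cup\{\infty\}.
\]
The Galerkin solution is $u^K(t)=e^{it\Delta}w^K(t)$, where
\begin{equation}\label{eq:ode}
(w^K)'(t)=f_K(t,w^K(t)),\qquad w^K(0)=\Pi_Ku_0.
\end{equation}
For $K=\infty$ this is \eqref{eq:nls}. For $K<\infty$ it is an ordinary differential equation that conserves $\|w^K\|_0$, so its solution is global.

\begin{asump}\label{H1}
$s>(d-1)/2$, $u_0\in H^s$ and $|\mu|\le1$.
\end{asump}

The condition on $\mu$ is a normalisation, since $u$ can be rescaled.

\begin{prop}[\bf Well-posedness and a priori bound]\label{prop:wp}
Under \ref{H1}, equation \eqref{eq:ode} has a unique maximal solution in $H^1_{\rm loc}([0,T^*);H^s)$. Its $H^s$ norm blows up at $T^*$ if $T^*<\infty$. If $T<T^*$ and $\sup_{t\le T}\|w^K(t)\|_s\le R+1$, then
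\begin{equation}\label{eq:apriori}
\|(w^K)'\|_{L^2(0,T;H^s)}+\tn{w^K}_s\le C.
\end{equation}
\end{prop}

For $K=\infty$ this is the usual solution of \cite{Bo}. Indeed, for that solution $e^{-it\Delta}u$ belongs locally to $H^b(\mathbb R;H^s)$ with some $b>1/2$. It is thus continuous with finite quadratic variation, and Lemma~\ref{lem:transfer} places it in our uniqueness class.

\begin{asump}\label{H2}
The solution $u=u^\infty$ exists on $[0,T]$, and $\sup_{t\le T}\|u(t)\|_s\le R$.
\end{asump}

On the circle, \ref{H2} holds for every $T$ and $s>0$, with a suitable $R$, by the global theory of \cite{Bo}. On $\T^2$ with $s=1$ and $\mu\ge0$ it follows from conservation of mass and energy.

\begin{prop}[\bf Galerkin error]\label{prop:gal}
Under \ref{H1} and \ref{H2} there is $K_0$, depending on $u$, such that for $K\ge K_0$,
\[
\sup_{t\le T}\|u^K(t)\|_s\le R+1,\qquad\sup_{t\le T}\|u^K(t)-u(t)\|_0\le CK^{-s}.
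\]
\end{prop}

\section{Main Result}\label{sec:main}

\subsection{The Scheme}
Let $h=T/n$, $t_j=jh$ and $I_j=[t_j,t_{j+1})$. Take independent random variables $\eta_0,\dots,\eta_{n-1}$, uniform on $[0,1]$. Put $\tau_j=t_j+\eta_jh$ and $\mathcal F_j=\sigma(\eta_0,\dots,\eta_{j-1})$. Starting from $U_0=\Pi_Ku_0$, compute
\begin{equation}\label{eq:scheme}
\begin{aligned}
U_{j,\eta}&=e^{i\eta_jh\Delta}U_j,\\
U_{j+1}&=e^{i(1-\eta_j)h\Delta}\Big(U_{j,\eta}-i\mu h\,\Pi_K\big(|U_{j,\eta}|^2U_{j,\eta}\big)\Big).
\end{aligned}
\end{equation}
In the variables $v_j=e^{-it_j\Delta}U_j$ this is the randomised Euler method
\begin{equation}\label{eq:euler}
v_{j+1}=v_j+hf_K(\tau_j,v_j).
\end{equation}
The cube of an $H^s$ function need not lie in $H^s$. However, Lemma~\ref{lem:tri} shows that $f_K(t,a)\in H^s$ for almost every $t$ whenever $a\in H^s$. Under \ref{H1} the scheme is therefore almost surely well defined, even for $K=\infty$.

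\begin{rem}[Earlier uses of the scheme]
The randomised Euler method is classical; see \cite{KW17} and its references. Hofmanov\'a, Kn\"oller and Schratz \cite{HKS} introduced randomised exponential integrators of the type \eqref{eq:scheme} for Schr\"odinger equations whose dispersion is modulated by a rough function of time, with spatially regular solutions. Our contribution is the analysis for spatially rough solutions.
\end{rem}

\subsubsection{Practical Implementation}
A step uses one random number and $O(K^d\log K)$ operations. The projected cubic term is computed exactly by fast Fourier transforms with at least $4K+1$ points in each direction. For $s\le1$, Corollary~\ref{cor:full} gives accuracy $\delta$ with $K$ of order $\delta^{-1/s}$ and with $O(\delta^{-2/(1+s)})$ steps. Filtered splitting uses the same number of modes and $\delta^{-2/s}$ steps. On the circle, for example, our step count is $O(\delta^{-2})$ however small $s$ is.

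\subsection{The Convergence Results}

\begin{theorem}\label{thm:main}
Assume \ref{H1}. Let $K\in\mathbb N\cup\{\infty\}$, and suppose that $u^K$ exists on $[0,T]$ with $\sup_{t\le T}\|u^K(t)\|_s\le R+1$. There is $h_0>0$, depending only on $d,s,T,R$, such that the following holds for $h\le h_0$. There is an event $\Omega_h$ with $\Pb(\Omega_h^c)\le C\mu^2h$ and
\begin{align}
\Big(\E\Big[1_{\Omega_h}\max_{j\le n}\|U_j-u^K(t_j)\|_0^2\Big]\Big)^{1/2}&\le C|\mu|\,h^{(1+\rho)/2},\label{eq:L2}\\
\Big(\E\Big[1_{\Omega_h}\max_{j\le n}\|U_j-u^K(t_j)\|_s^2\Big]\Big)^{1/2}&\le C|\mu|\,h^{1/2}.\label{eq:Hs}
\end{align}
\end{theorem}

Estimate \eqref{eq:Hs} loses no derivatives. The exceptional event can be removed by rescaling the output. Let $\widetilde U_j$ be the radial projection of $U_j$ onto the $L^2$ ball of radius $\|u_0\|_0$.

\begin{cor}\label{cor:full}
Under \ref{H1} and \ref{H2}, for all $h\le h_0$ and $K_0\le K\le\infty$,
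\[
\E\max_{j\le n}\|\widetilde U_j-u(t_j)\|_0\le C\big(h^{(1+\rho)/2}+K^{-s}\big).
\]
\end{cor}

This covers every $s>0$ on the circle and gives order one for $H^1$ solutions on $\T^2$. The energy space on $\T^3$ is the excluded endpoint of \ref{H1}, and we treat it separately.

\begin{theorem}\label{thm:3d}
Let $d=3$, $\mu\in[0,1]$ and $u_0\in H^1$, and let $u$ be the global finite-energy solution. Fix $\varepsilon\in(0,1)$ and $\beta\ge1$. There are $h_0$ and $C$, depending only on $T,\|u_0\|_1,\varepsilon,\beta$, such that for $h\le h_0$ and $1\le K\le h^{-\beta}$,
\[
\E\max_{j\le n}\|\widetilde U_j-u(t_j)\|_0\le C\big(h^{1-\varepsilon}+K^{-1}\big).
\]
\end{theorem}

\subsection{Lower Bounds}
Write $\varphi_K$ for the drift $f_K$ with $\mu=1$. A \emph{sampling rule} with $n$ nodes is a map
\[
Q(a)=\sum_{j=0}^{n-1}\omega_j\,\varphi_K(\tau_j,\Pi_Ka).
\]
Here the real nodes $\tau_j$ and complex weights $\omega_j$ are arbitrary and may be random, but they do not depend on $a$. The deterministic cut-off $K\in\mathbb N\cup\{\infty\}$ may depend on $n$. The \emph{defect} of $Q$ is
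\[
\mathfrak e(Q)=\sup_a\Big(\E\Big\|Q(a)-\int_0^T\varphi_\infty(t,a)\,dt\Big\|_0^2\Big)^{1/2},
\]
where $a$ ranges over trigonometric polynomials with $\|a\|_s\le1$.

The integral is the derivative of $e^{-iT\Delta}u(T)$ with respect to $\mu$ at $\mu=0$, for $u_0=a$. For a splitting method or a Lawson method with $n$ evaluations of the nonlinearity, the corresponding derivative is a sampling rule. Suppose such a method satisfies a bound $C|\mu|n^{-\gamma}$ for its error against $u$, in the sense of \eqref{eq:L2}, uniformly on the unit ball of $H^s$. Dividing by $|\mu|$ and applying Fatou's lemma then gives $\mathfrak e(Q)\le Cn^{-\gamma}$.

\begin{theorem}\label{thm:lower}
Let $d\ge1$ and $0<s\le1$.
\begin{enumerate}
\item[(i)] Every sampling rule satisfies $\mathfrak e(Q)\ge cn^{-1/2-s}$.
\item[(ii)] Every deterministic sampling rule with $\omega_j\ge0$ satisfies $\mathfrak e(Q)\ge cn^{-3s}$.
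\item[(iii)] The rule of the scheme \eqref{eq:scheme} satisfies $\mathfrak e(Q)\ge cn^{-(1+s)/2}$.
\end{enumerate}
\end{theorem}

In this sense the order in \eqref{eq:L2} is exact for $s\le1$. On the circle, the best order of a sampling method tends to $1/2$ as $s\downarrow0$. For deterministic methods with non-negative weights it tends to $0$, whatever the nodes and the cut-off.

\begin{rem}[Scope]
Theorem~\ref{thm:lower} does not apply to resonance-based schemes that integrate part of the phase exactly. For fixed $s$ it leaves a gap between $(1+s)/2$ and $1/2+s$. Our upper bounds do not cover $s=0$ on the circle or, apart from Theorem~\ref{thm:3d}, the range $s\le(d-1)/2$ in higher dimensions.
\end{rem}

\section{Moment Bounds for the Nonlinearity}\label{sec:mom}

We use the periodic Strichartz estimate of Bourgain and Demeter \cite[Theorem 2.4]{BD}; see also \cite{Bo}. If $p\ge2(d+2)/d$, $\epsilon>0$ and $\widehat a$ is supported in a cube of side $N\ge1$, then
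\begin{equation}\label{eq:str}
\|e^{it\Delta}a\|_{L^p([0,T]\times\T^d)}\le C_{p,\epsilon}\,N^{\frac d2-\frac{d+2}p+\epsilon}\|a\|_0.
\end{equation}
By Galilean invariance the centre of the cube is arbitrary.

We say that a real-trilinear map $\cT(t;\cdot,\cdot,\cdot)$ has \emph{type $(r,q,\kappa)$ with constant $\Lambda$} if, for all intervals $J\subset[0,T]$ and each $i\in\{1,2,3\}$,
\begin{equation}\label{eq:type}
\|\cT(\cdot\,;a_1,a_2,a_3)\|_{L^2(J;H^r)}\le\Lambda|J|^\kappa\|a_i\|_q\prod_{l\ne i}\|a_l\|_s.
\end{equation}

\begin{lem}\label{lem:tri}
Let $s>(d-1)/2$, and fix $0<\theta<\min\{\frac12,s-\frac{d-1}2\}$. Then $\cN$ has the types
\[
(0,0,\theta),\qquad(s,s,\theta),\qquad(0,s,\rho/2)
\]
with a constant $C$. If instead $d=3$, $s=1$ and $\varepsilon\in(0,1)$, the same holds for arguments in the range of $\Pi_K$, with $\theta=\varepsilon/4$ and constant $C_\varepsilon K^\varepsilon$.
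\end{lem}

\begin{proof}
\emph{Type $(0,0,\theta)$.} Conjugation does not affect the $L^2$ norm of the product, so we may take $i=1$. Suppose first that $a_l=\Pi_{N_l}a_l$ for $l=2,3$. We claim that
\begin{equation}\label{eq:dyadic}
\|\cN\|_{L^2([0,T]\times\T^d)}\le C_\epsilon(N_2N_3)^{\frac{d-1}2+\epsilon}\prod_l\|a_l\|_0.
\end{equation}
For $d\ge2$, Bernstein's inequality and \eqref{eq:str} with $p=4$ give
\[
\|e^{it\Delta}a_l\|_{L^4_tL^\infty_x}\le C_\epsilon N_l^{\frac{d-1}2+\epsilon}\|a_l\|_0,\qquad l=2,3.
\]
Placing the first factor in $L^\infty_tL^2_x$ proves the claim. For $d=1$, split the spectrum of $a_1$ into intervals of length $\max\{N_2,N_3\}$. The spatial spectra of the resulting products have bounded overlap, so the products are almost orthogonal. H\"older's inequality and \eqref{eq:str} with $p=6$, applied to each product, give \eqref{eq:dyadic}.

Bernstein's inequality alone bounds $\|\cN\|_{L^2(J\times\T^d)}$ by $C|J|^{1/2}(N_2N_3)^{d/2}\prod_l\|a_l\|_0$. A geometric mean of the two bounds gives
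\[
\|\cN\|_{L^2(J\times\T^d)}\le C_\epsilon|J|^\theta(N_2N_3)^{\frac{d-1}2+\theta+\epsilon}\prod_l\|a_l\|_0.
\]
Now sum over the dyadic pieces of $a_2$ and $a_3$, with $\epsilon$ small. In the endpoint case take $\epsilon=\theta=\varepsilon/4$. The sums then stop at frequency $K$ and contribute $K^\varepsilon$.

\emph{Type $(s,s,\theta)$.} Decompose all three arguments dyadically, and group the terms according to which factor has the highest frequency $N$. This gives three sums $\sum_NG_N$. In each $G_N$ one argument is replaced by its dyadic piece at frequency $N$, and the others by low-frequency projections. The spectrum of $G_N$ lies in a ball of radius $CN$. Since $s>0$, it follows that $\|\sum_NG_N\|_s^2\le C\sum_NN^{2s}\|G_N\|_0^2$. Apply the first type to $G_N$, with the $L^2$ norm on the dyadic piece, and sum over $N$.

\emph{Type $(0,s,\rho/2)$.} Let $a=\Pi_Na$ and $\|a\|_0=1$. The norm of $e^{it\Delta}a$ in $L^6(J\times\T^d)$ is at most $C_\epsilon N^{(d-1)/3+\epsilon}$ by \eqref{eq:str}. It is also at most $C|J|^{1/6}N^{d/3}$ by Bernstein's inequality. Hence it is at most $C_\epsilon|J|^{\rho/6}N^{(d-1+\rho)/3+\epsilon}$. Because $d-1+\rho<3s$, dyadic summation yields
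\[
\|e^{it\Delta}a\|_{L^6(J\times\T^d)}\le C|J|^{\rho/6}\|a\|_s,\qquad a\in H^s.
\]
For $d=3$ and $s=1$ this inequality is the embedding $H^1\subset L^6$. H\"older's inequality finishes the proof.
\end{proof}

The next lemma allows the arguments to vary in time.

\begin{lem}\label{lem:transfer}
Let $\cT$ have type $(r,q,\kappa)$ with constant $\Lambda$, where $\kappa>0$ and $q\in\{0,s\}$. Assume that $\cT=\cN$, or that $\cT$ is jointly continuous and depends on finitely many Fourier modes. Let $w$ be a deterministic path with $\tn w_{s,I}\le M$, and let $y$ be a path with $\sup_I\|y\|_s\le m$ almost surely. Suppose that $k\ge1$ of the paths $z_1,z_2,z_3$ equal $y$ and the others equal $w$. Then
\[
\big\|\cT(t;z_1(t),z_2(t),z_3(t))\big\|_{L^2(\Omega\times I;H^r)}\le C_\kappa\Lambda|I|^\kappa M^{3-k}m^{k-1}\tn y_{q,I}.
\]
\end{lem}

\begin{proof}
Divide $I$ into $2^l$ equal intervals, and let $\pi_l(t)$ be the left endpoint of the one containing $t$. Set
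\[
G_l(t)=\cT\big(t;z_1(\pi_l(t)),z_2(\pi_l(t)),z_3(\pi_l(t))\big).
\]
The required bound for $G_0$ is \eqref{eq:type}.

Let $J$ be an interval of level $l+1$ with left endpoint $b'$, and let $b$ be the left endpoint of its parent. On $J$, the difference $G_{l+1}-G_l$ is a sum of three terms. Each contains one increment $z_i(b')-z_i(b)$, and all its arguments are constant on $J$. We apply \eqref{eq:type} for each outcome, placing the $H^q$ norm on the increment if $z_i=y$, and on one of the factors $y$ otherwise. Thus
\begin{align*}
\|G_{l+1}-G_l\|_{L^2(J;H^r)}\le C\Lambda|J|^\kappa m^{k-1}\Big(&M^{3-k}\|y(b')-y(b)\|_q\\
&+M^{2-k}\|w(b')-w(b)\|_s\sup_I\|y\|_q\Big),
\end{align*}
where the second term is absent if $k=3$. The intervals $(b,b')$ are disjoint or empty. Squaring, taking expectations and summing over $J$ therefore gives
\[
\|G_{l+1}-G_l\|_{L^2(\Omega\times I;H^r)}\le C\Lambda(2^{-l}|I|)^\kappa M^{3-k}m^{k-1}\tn y_{q,I}.
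\]
These bounds are summable, so $G_l$ converges in $L^2(\Omega\times I;H^r)$ to a limit that obeys the stated estimate.

It remains to identify the limit. For almost every $t$ we have $z_i(\pi_l(t))\to z_i(t)$ in $H^s$. Hence $G_l(t)\to\cT(t;z_1(t),z_2(t),z_3(t))$ in measure on $\T^d$, under either assumption on $\cT$.
\end{proof}

Expanding the cubic term gives the following consequence. If $\cN$ has type $(r,q,\kappa)$ with constant $\Lambda$, then
\begin{equation}\label{eq:diff}
\|f_K(\cdot,w+y)-f_K(\cdot,w)\|_{L^2(\Omega\times I;H^r)}\le C|\mu|\Lambda(M+m)^2|I|^\kappa\tn y_{q,I}.
\end{equation}

\section{Proof of Main Result}\label{sec:proof}

In Sections~\ref{sec:norms}--\ref{sec:rate} the hypotheses of Theorem~\ref{thm:main} are in force. We write $w=w^K$ and $f=f_K$, and we let $r\in\{0,s\}$.

\subsection{Norms, Residuals and Randomised Quadrature}\label{sec:norms}
A sequence $(y_j)_{j=0}^n$ is identified with the step path that equals $y_j$ on $I_j$ and $y_n$ at $T$. Let $w^h$ be the step path of $(w(t_j))$. By \eqref{eq:apriori}, $\tn{w^h}_s\le C$. The Spijker norm of a sequence $(\cR_j)_{j=0}^{n-1}$ is the norm \eqref{eq:norm} of its partial sums:
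\[
\|\cR\|_{S,r}=\tn{\big(\textstyle\sum_{l<j}\cR_l\big)_{j=0}^n}_r.
\]

Let $B=\{a\in\operatorname{ran}\Pi_K:\|a\|_s\le1\}$. This set is convex and closed in $H^r$. The nearest-point projection $P_r$ of $H^r$ onto $B$ is $1$-Lipschitz in $H^r$ and fixes $0$. Consequently
\begin{equation}\label{eq:proj}
\|P_re_j\|_s\le1,\qquad\tn{P_re}_{r,I}\le\tn e_{r,I}
\end{equation}
for every sequence $e$. The projections serve only in the analysis.

For an $(\mathcal F_j)$-adapted sequence $e$ in $L^2(\Omega;H^s)$ with $e_0=0$, define
\begin{equation}\label{eq:res}
\begin{aligned}
g^e(t)&=f(t,w^h(t)+P_re(t))-f(t,w^h(t)),\\
\cR_j[e]&=e_{j+1}-e_j-hg^e(\tau_j).
\end{aligned}
\end{equation}

Call $g\in L^2(\Omega\times[0,T];H^r)$ \emph{predictable} if its restriction to $I_j$ is $\mathcal F_j$-measurable for every $j$. Let $\mathsf Ag$ be its average over each cell $I_j$. The following is a version of the randomised quadrature rule of \cite{KW19,BKNRR}.

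\begin{lem}\label{lem:quad}
Let $g$ be predictable and $I=[t_a,t_b]$. For $a\le j\le b$ put
\[
A_j=\int_{t_a}^{t_j}g\,dt,\qquad M_j=\sum_{a\le l<j}hg(\tau_l)-A_j.
\]
Then
\begin{align*}
\tn A_{r,I}&\le2\Big\|\int_I\|g\|_r\,dt\Big\|_{L^2(\Omega)}\le2|I|^{1/2}\|g\|_{L^2(\Omega\times I;H^r)},\\
\tn M_{r,I}&\le3h^{1/2}\|g-\mathsf Ag\|_{L^2(\Omega\times I;H^r)}\le3h^{1/2}\|g\|_{L^2(\Omega\times I;H^r)}.
\end{align*}
\end{lem}

\begin{proof}
Both the supremum of $\|A_j\|_r$ and the sum of the norms of the increments of $A$ are at most $\int_I\|g\|_r\,dt$. This proves the first line.

Since $\tau_l$ is uniform on $I_l$ and independent of $\mathcal F_l$, the sequence $M$ is a martingale, and
\[
\E\|M_{l+1}-M_l\|_r^2=h\,\E\int_{I_l}\|g-\mathsf Ag\|_r^2\,dt.
\]
Orthogonality of increments and Doob's inequality give $\tn M_{r,I}^2\le5\,\E\|M_b\|_r^2$. Finally, $\mathsf A$ is an orthogonal projection.
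\end{proof}

\subsection{Bistability of the Scheme}

\begin{prop}\label{prop:stab}
There is $h_0>0$ such that, for $h\le h_0$ and every sequence $e$ as above,
\[
C^{-1}\|\cR[e]\|_{S,r}\le\tn e_r\le C\|\cR[e]\|_{S,r}.
\]
\end{prop}

\begin{proof}
Let $I=[t_a,t_b]$ with $a<b$, and set $G_j=\sum_{a\le l<j}hg^e(\tau_l)$. The function $g^e$ is predictable. By \eqref{eq:diff} with the type $(r,r,\theta)$, and by \eqref{eq:proj},
\[
\|g^e\|_{L^2(\Omega\times I;H^r)}\le C\tn e_{r,I}.
\]
Since $h\le|I|$, Lemma~\ref{lem:quad} gives
\begin{equation}\label{eq:small}
\tn G_{r,I}\le C|I|^{1/2}\tn e_{r,I}.
\end{equation}
On $I$ we have
\[
e_j=e_a+G_j+\sum_{a\le l<j}\cR_l[e].
\]
With $I=[0,T]$, this identity and \eqref{eq:small} prove the lower bound.

For the upper bound, choose $h_0$ so that the factor in \eqref{eq:small} is at most $1/2$ whenever $|I|\le h_0$. On such an interval,
\[
\tn e_{r,I}\le2\|e_a\|_{L^2(\Omega;H^r)}+4\|\cR[e]\|_{S,r}.
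\]
For $h\le h_0$, the interval $[0,T]$ is a union of at most $1+2T/h_0$ consecutive intervals of this kind. Starting from $e_0=0$, induction bounds the norm on each of them by $C\|\cR[e]\|_{S,r}$. The norm on $[0,T]$ is at most a constant times the sum of these norms.
\end{proof}

\subsection{Consistency of the Scheme}
The local errors of \eqref{eq:euler} along the exact solution are
\[
\ell_j=hf(\tau_j,w(t_j))-\big(w(t_{j+1})-w(t_j)\big).
\]

\begin{prop}\label{prop:cons}
We have $\|\ell\|_{S,s}\le C|\mu|h^{1/2}$ and $\|\ell\|_{S,0}\le C|\mu|h^{(1+\rho)/2}$.
\end{prop}

\begin{proof}
Put $g(t)=f(t,w^h(t))$ and write $\ell_j=\xi_j+\zeta_j$, where
\[
\xi_j=hg(\tau_j)-\int_{I_j}g\,dt,\qquad\zeta_j=\int_{I_j}\big(f(t,w(t_j))-f(t,w(t))\big)\,dt.
\]

\emph{The deterministic part.} Apply \eqref{eq:diff} on the closure of $I_j$, with the constant path $w(t_j)$ and $y=w-w(t_j)$. Use the type $(r,s,\kappa)$, where $\kappa=\theta$ for $r=s$ and $\kappa=\rho/2$ for $r=0$. Together with \eqref{eq:ac} this gives
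\[
\|\zeta_j\|_r\le C|\mu|\,h^{1/2}\,h^\kappa\,h^{1/2}\|w'\|_{L^2(I_j;H^s)}.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:apriori},
\[
\|\zeta\|_{S,r}\le2\sum_j\|\zeta_j\|_r\le C|\mu|h^{1/2+\kappa}.
\]
This is sufficient for both values of $r$.

\emph{The martingale part.} Lemma~\ref{lem:transfer} gives $\|g\|_{L^2(0,T;H^s)}\le C|\mu|$. Hence $\|\xi\|_{S,s}\le C|\mu|h^{1/2}$ by Lemma~\ref{lem:quad}. For $r=0$, the same lemma reduces the claim to
\begin{equation}\label{eq:osc}
\|g-\mathsf Ag\|_{L^2(0,T;L^2)}\le C|\mu|h^{\rho/2}.
\end{equation}

Let $N=\lceil h^{-1/2}\rceil$ and $g_N(t)=f(t,\Pi_Nw^h(t))$. By \eqref{eq:diff} with the type $(0,0,\theta)$,
\begin{equation}\label{eq:high}
\|g-g_N\|_{L^2(0,T;L^2)}\le C|\mu|\,\tn{(1-\Pi_N)w^h}_0\le C|\mu|N^{-\rho}.
\end{equation}
To estimate $g_N$, consider
\[
\mathcal D(t;a_1,a_2,a_3)=\partial_t\big[e^{-it\Delta}\cN(t;\Pi_Na_1,\Pi_Na_2,\Pi_Na_3)\big].
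\]
The product rule produces four terms. In the first, $\Delta$ acts on the product. That product has frequencies at most $3N$, so $\|\Delta\cN\|_0\le CN^{2-\rho}\|\cN\|_s$, and we use the type $(s,s,\theta)$. In each of the other three terms, $\Delta$ acts on one argument. There we use $\|\Delta\Pi_Na_i\|_0\le CN^{2-\rho}\|a_i\|_s$ and the type $(0,0,\theta)$.

Thus $\mathcal D$ has type $(0,s,\theta)$ with constant $CN^{2-\rho}$. The path $w^h$ is constant on each cell. Poincar\'e's inequality on the cells and Lemma~\ref{lem:transfer} therefore give
\[
\|g_N-\mathsf Ag_N\|_{L^2(0,T;L^2)}\le|\mu|h\,\|\mathcal D(t;w^h,w^h,w^h)\|_{L^2(0,T;L^2)}\le C|\mu|hN^{2-\rho}.
\]
This estimate and \eqref{eq:high} prove \eqref{eq:osc}.
\end{proof}

\subsection{Rate of Convergence of the Scheme}\label{sec:rate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $r\in\{0,s\}$, define $e^{(r)}$ recursively by $e^{(r)}_0=0$ and $\cR_j[e^{(r)}]=\ell_j$, using $P_r$ in \eqref{eq:res}. These sequences are adapted. They lie in $L^2(\Omega;H^s)$ by Lemma~\ref{lem:tri}, because $P_r$ takes values in $B$. Propositions~\ref{prop:stab} and~\ref{prop:cons} give
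\[
\tn{e^{(s)}}_s\le C|\mu|h^{1/2},\qquad\tn{e^{(0)}}_0\le C|\mu|h^{(1+\rho)/2}.
\]
Let $\Omega_h=\{\max_j\|e^{(s)}_j\|_s\le1\}$. Markov's inequality yields $\Pb(\Omega_h^c)\le C\mu^2h$.

The true error $e_j=v_j-w(t_j)$ satisfies the same recursion with the projection omitted. Both projections act as the identity on $B$. Induction on $j$ therefore shows that $e_j=e^{(s)}_j=e^{(0)}_j$ for all $j$ on $\Omega_h$. Since $e^{it_j\Delta}$ is an isometry of $H^r$, this proves \eqref{eq:L2} and \eqref{eq:Hs}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:full}]
Proposition~\ref{prop:gal} allows us to apply Theorem~\ref{thm:main}. The solution $u(t_j)$ lies in the $L^2$ ball of radius $\|u_0\|_0$, so projecting $U_j$ onto this ball does not increase the error. On $\Omega_h$ use \eqref{eq:L2} and Proposition~\ref{prop:gal}. The complement contributes at most $2\|u_0\|_0\Pb(\Omega_h^c)\le Ch$, and $(1+\rho)/2\le1$.
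\end{proof}

\subsection{Finite Energy in Three Dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:3d}]
Now $s=\rho=1$ and $K<\infty$. Conservation of the Galerkin mass and energy gives $\sup_t\|w(t)\|_1\le R$, with $R$ depending only on $\|u_0\|_1$.

\emph{Step 1: bounds uniform in $K$.} By \eqref{eq:str} with $p=10/3$, Bernstein's inequality and H\"older's inequality in time,
\[
\|e^{it\Delta}a\|_{L^2(J;L^\infty)}\le C|J|^{1/5}\sum_{N\text{ dyadic}}N^{9/10+\epsilon}N^{-1}\|a\|_1\le C|J|^{1/5}\|a\|_1.
\]
The telescoping argument of Lemma~\ref{lem:transfer}, applied to this linear map, gives
\begin{equation}\label{eq:Linf}
\|e^{it\Delta}y(t)\|_{L^2(\Omega\times I;L^\infty)}\le C|I|^{1/5}\tn y_{1,I}
\end{equation}
for paths in the range of $\Pi_K$.

Let $x(I)=\|w'\|_{L^1(I;H^1)}$. Since $\|w'\|_1\le CR\|u^K\|_{L^\infty}^2$, estimates \eqref{eq:ac} and \eqref{eq:Linf} imply
\[
x(I)\le CR|I|^{2/5}(R+2x(I))^2.
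\]
By continuity, $x(I)\le R$ on all intervals of a length depending only on $R$. Hence
\begin{equation}\label{eq:unif}
\tn w_1+\|u^K\|_{L^2(0,T;L^\infty)}\le C.
\end{equation}
For $K<K'$, subtracting the two Galerkin equations gives
\[
\|(u^K-u^{K'})(t)\|_0\le CK^{-1}+C\int_0^t\big(\|u^K\|_{L^\infty}^2+\|u^{K'}\|_{L^\infty}^2\big)\|u^K-u^{K'}\|_0\,dt'.
\]
By Gr\"onwall's inequality, $u^K$ converges in $C([0,T];L^2)$ at rate $K^{-1}$. The limit solves \eqref{eq:nls} and lies in $L^\infty_tH^1\cap L^2_tL^\infty$. The same inequality gives uniqueness in this class, so the limit is the finite-energy solution $u$ of \cite{Bo}.

\emph{Step 2: consistency.} Use the endpoint case of Lemma~\ref{lem:tri} with exponent $\varepsilon/(6\beta)$, and let $\Lambda\ge1$ be its constant. Then $\Lambda^6\le Ch^{-\varepsilon}$. Lemma~\ref{lem:transfer} and \eqref{eq:unif} give $\|w'\|_{L^2(0,T;H^1)}\le C\Lambda$. In the proof of Proposition~\ref{prop:cons}, the martingale part now carries one factor $\Lambda$ and the deterministic part two. Therefore
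\begin{equation}\label{eq:cons3}
\|\ell\|_{S,1}\le C\Lambda^2h^{1/2},\qquad\|\ell\|_{S,0}\le C\Lambda^2h.
\end{equation}

\emph{Step 3: stability.} Replace $B$ by the ball of radius $\Lambda^{-1}$ in $\operatorname{ran}\Pi_K\cap H^1$, and put $y=P_re$. Write $g^e=g_1+g_2$, where $g_1$ contains the terms linear in $y$. Lemma~\ref{lem:transfer} with $m=\Lambda^{-1}$ gives
\[
\|g^e\|_{L^2(\Omega\times I;H^r)}\le C\Lambda\tn e_{r,I},\qquad\|g_2\|_{L^2(\Omega\times I;H^r)}\le C\tn e_{r,I}.
\]
Set $\alpha(t)=\|e^{it\Delta}w^h(t)\|_{L^\infty}$. By \eqref{eq:Linf} and \eqref{eq:unif}, $\|\alpha\|_{L^2(I)}\le C|I|^{1/5}$. The product rule gives
\[
\|g_1\|_0\le C\alpha^2\|y\|_0,\qquad\|g_1\|_1\le C\alpha^2\|y\|_1+CR\,\alpha\,\|e^{it\Delta}y\|_{L^\infty}.
\]
Using \eqref{eq:Linf} once more, we obtain
\[
\Big\|\int_I\|g_1\|_r\,dt\Big\|_{L^2(\Omega)}\le C|I|^{2/5}\tn e_{r,I},\qquad r=0,1.
\]
Apply Lemma~\ref{lem:quad} separately to the integrals of $g_1$ and $g_2$ and to the martingale of $g^e$. In place of \eqref{eq:small} we get
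\[
\tn G_{r,I}\le C\big(|I|^{2/5}+|I|^{1/2}+\Lambda h^{1/2}\big)\tn e_{r,I}.
\]
Since $\Lambda h^{1/2}\le Ch^{1/3}$, the proof of Proposition~\ref{prop:stab} applies, with constants independent of $\Lambda$.

\emph{Step 4: conclusion.} Repeat the proof of Theorem~\ref{thm:main} with
\[
\Omega_h=\Big\{\max_j\|e^{(1)}_j\|_1\le\Lambda^{-1}\Big\}.
\]
By \eqref{eq:cons3}, $\Pb(\Omega_h^c)\le C\Lambda^6h\le Ch^{1-\varepsilon}$. On $\Omega_h$, the root mean square $L^2$ error against $u^K$ is at most $C\Lambda^2h\le Ch^{1-\varepsilon}$. Add the Galerkin error from Step~1, and bound the contribution of $\Omega_h^c$ as in Corollary~\ref{cor:full}.
\end{proof}

\subsection{Proof of the Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It suffices to test functions of one space variable. Write $\mathfrak e=\mathfrak e(Q)$, $\chi_k(x)=e^{ikx}$ and $\langle k\rangle=(1+k^2)^{1/2}$. Then
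\[
e^{-it\Delta}\cN(t;\chi_k,\chi_l,\chi_m)=e^{2i(k-l)(m-l)t}\chi_{k-l+m}.
\]
Define the scalar quadrature error
\[
D(\Phi)=\sum_j\omega_je^{i\Phi\tau_j}-\int_0^Te^{i\Phi t}\,dt.
\]
In the definition of $\mathfrak e$, take
\[
a=\tfrac13\big(z_1\langle k\rangle^{-s}\chi_k+z_2\langle l\rangle^{-s}\chi_l+z_3\langle m\rangle^{-s}\chi_m\big),\qquad|z_i|=1.
\]
Averaging over the three phases isolates the coefficient of $z_1\overline{z_2}z_3$. If $|k|,|l|,|m|,|k-l+m|\le K$, this gives
\begin{equation}\label{eq:polar}
\big(\E|D(2(k-l)(m-l))|^2\big)^{1/2}\le C\mathfrak e\,\big(\langle k\rangle\langle l\rangle\langle m\rangle\big)^s.
\end{equation}
If $K<\infty$, take instead $(k,l,m)=(K+1,0,0)$. The coefficient in $Q$ vanishes while the exact one does not, and so
\begin{equation}\label{eq:cut}
\mathfrak e\ge cK^{-s}.
\end{equation}
In (i) and (ii), let $L=\lceil C_0n\rceil$ with $C_0$ large, depending only on $T$. By \eqref{eq:cut} we may assume that $K\ge L$.

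(i) Consider the $L\times L$ matrices
\[
X_{pq}=\int_0^Te^{2i(p-q)t}\,dt,\qquad Y_{pq}=\sum_j\omega_je^{2i(p-q)\tau_j}.
\]
The matrix $X$ is positive semidefinite, with trace $LT$ and operator norm at most $T+\pi$. The matrix $Y$ has rank at most $n$. If $E$ is the orthogonal projection onto $\ker Y$, then
\[
\sqrt L\,\|X-Y\|_{\rm HS}\ge|\operatorname{tr}((X-Y)E)|=\operatorname{tr}(XE)\ge LT-n(T+\pi)\ge LT/2.
\]
Also $\|X-Y\|_{\rm HS}^2\le L\sum_{|k|<L}|D(2k)|^2$. Thus $\sum_{|k|<L}|D(2k)|^2\ge T^2/4$ for every outcome. Taking expectations and using \eqref{eq:polar} with $(l,m)=(0,1)$ gives $T^2/4\le C\mathfrak e^2L^{1+2s}$.

(ii) By \eqref{eq:polar}, $|\sum_j\omega_j-T|\le C\mathfrak e$. Hence either $\mathfrak e\ge c$, and we are done, or $\omega_{j_*}\ge T/(2n)$ for some $j_*$. In the latter case choose data that focus at this node:
\[
a=e^{-i\tau_{j_*}\Delta}L^{-1/2}\sum_{k=1}^L\chi_k.
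\]
Then $\|a\|_0=1$ and $\|a\|_s\le CL^s$.

The function $F(t)=\|e^{it\Delta}a\|_{L^4}^4$ is non-negative and $\pi$-periodic, and $F(\tau_{j_*})\ge2L/3$. Only triples with $k=l$ or $m=l$ contribute to its mean, which is therefore at most $2$. The $L^2$ inner product of $\varphi_K(t,a)$ with $a$ is $-iF(t)$, and the same holds for $\varphi_\infty$. Since all weights are non-negative,
\[
\Big\|Q(a)-\int_0^T\varphi_\infty(t,a)\,dt\Big\|_0\ge\sum_j\omega_jF(\tau_j)-\int_0^TF\,dt\ge\frac{TL}{3n}-2(T+\pi)\ge1.
\]
By homogeneity, $\mathfrak e\ge\|a\|_s^{-3}\ge cn^{-3s}$.

(iii) Let $N=\lceil h^{-1/2}\rceil$. By \eqref{eq:cut} we may assume that $K\ge N$. The nodes are independent and $N^2h\ge1$, so
\[
\E|D(2N^2)|^2=nh^2\Big(1-\frac{\sin^2(N^2h)}{(N^2h)^2}\Big)\ge ch.
\]
Now \eqref{eq:polar} with $(k,l,m)=(0,N,0)$ gives $\mathfrak e\ge ch^{1/2}N^{-s}\ge cn^{-(1+s)/2}$.
\end{proof}

\appendix
\section{Auxiliary results}

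\subsection{Proof of Proposition \ref{prop:wp}}
Let $I=[b,b+\delta]$ with $\delta\le1$, and let $a\in H^s$. Consider the paths $w\in H^1(I;H^s)$ with $w(b)=a$ and $\|w'\|_{L^2(I;H^s)}\le1$. By \eqref{eq:ac} they satisfy $\tn w_{s,I}\le\|a\|_s+2$. Lemma~\ref{lem:transfer} and \eqref{eq:diff} give
\begin{align*}
\|f_K(\cdot,w)\|_{L^2(I;H^s)}&\le C\delta^\theta(\|a\|_s+2)^3,\\
\|f_K(\cdot,w)-f_K(\cdot,\tilde w)\|_{L^2(I;H^s)}&\le C\delta^\theta(\|a\|_s+2)^2\|w'-\tilde w'\|_{L^2(I;H^s)}.
\end{align*}
Thus $w\mapsto a+\int_b^\cdot f_K(t,w(t))\,dt$ is a contraction of this set when $\delta$ is small in terms of $\|a\|_s$. Every $H^1$ solution belongs to the set on a short enough interval, which gives uniqueness. The existence time depends only on $\|a\|_s$, which gives the blow-up alternative.

If $\|w^K\|_s\le R+1$ on $[0,T]$, then $[0,T]$ is covered by a bounded number of intervals on which $\|(w^K)'\|_{L^2H^s}\le1$. Together with \eqref{eq:ac}, this proves \eqref{eq:apriori}. \qed

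\subsection{Proof of Proposition \ref{prop:gal}}
Let $w=w^\infty$ and $z=w^K-w$. Then
\[
z(t)=-(1-\Pi_K)w(t)+\int_0^t\big(f_K(t',w+z)-f_K(t',w)\big)\,dt'.
\]
Suppose that $\|z\|_s\le1$ on $[0,T']$, where $T'\le T$. By \eqref{eq:diff} and \eqref{eq:ac}, the integral started at the left endpoint of an interval $I\subset[0,T']$ has norm at most $C|I|^{1/2}\tn z_{r,I}$. The subdivision argument of Proposition~\ref{prop:stab} then gives, for $r\in\{0,s\}$,
\[
\tn z_{r,[0,T']}\le C\tn{(1-\Pi_K)w}_r\le C\big(\|(1-\Pi_K)u_0\|_r+\|(1-\Pi_K)w'\|_{L^2(0,T;H^r)}\big).
\]
For $r=s$ the right-hand side tends to zero as $K\to\infty$, by dominated convergence. Choose $K_0$ so that it and $\|z(0)\|_s$ are at most $1/2$ for $K\ge K_0$. Continuity of $z$ then allows $T'=T$, which proves the first assertion. For $r=0$ the right-hand side is at most $CK^{-s}$ by \eqref{eq:apriori}. \qed

\end{document}
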